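\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{propA}{Proposition A.1}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathcal D}
\newcommand{\Q}{\mathcal Q}
\newcommand{\Lev}{\mathcal L}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\bb}{\mathfrak b}
\newcommand{\n}{\mathfrak n}
\newcommand{\slt}{\mathfrak{sl}_3(\mathbb C)}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\title[A Cartan connection for CR manifolds of codimension two]
{A short construction of a Cartan connection for elliptic and hyperbolic
CR manifolds of codimension two}
\author{Claude}
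\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Schmalz and Spiro that the
Chern--Moser bundle of an elliptic or hyperbolic CR manifold of dimension six
and codimension two carries an explicit canonical Cartan connection. The
complexified tangent bundle splits into two subbundles of rank three. To each
of them we attach a $3\times3$ matrix of 1-forms, given by closed formulas.
Both types of manifold are treated at once, and no Lie algebra cohomology or
prolongation theory is used.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{CR structure} on a smooth manifold $M$ consists of a distribution
$\D\subset TM$ and a decomposition $\D^\C=\D^{10}\oplus\D^{01}$, where
$\D^{10}$ is involutive and $\D^{01}=\overline{\D^{10}}$. We consider the case
in which $M$ has dimension six and $\D$ has codimension two. The Levi form at a
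point determines a quadric in $\C^4$, the \emph{osculating quadric}. The
manifold is called \emph{hyperbolic} or \emph{elliptic} if at all points this
quadric is linearly equivalent to
\[
\Q=\{\operatorname{Im}w_1=|z_1|^2,\ \operatorname{Im}w_2=|z_2|^2\}
\quad\text{or}\quad
\Q=\{\operatorname{Im}w_1=\operatorname{Im}z_1\bar z_2,\
\operatorname{Im}w_2=\operatorname{Re}z_1\bar z_2\},
\]
respectively. Let $G$ be the automorphism group of $\Q$, let $H$ be the
stabilizer of the origin, and let $\g$ and $\h$ be their Lie algebras.

For these manifolds Ezhov, Isaev and Schmalz \cite{EIS} constructed an explicit
absolute parallelism, which in general is not a Cartan connection. Schmalz and
Slov\'ak \cite{SSl} derived the existence of a canonical Cartan connection from
the theory of parabolic geometries \cite{Ta,CSchi}; see also \cite{CSchm}.
Schmalz and Spiro \cite{SS} then gave an explicit construction, on a bundle of
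adapted frames which they named the Chern--Moser bundle. We reprove their
result in the following form. It includes local transformations, since $M$ and
$M'$ may be open subsets of one manifold.

\begin{theorem}\label{main}
Let $M$ and $M'$ be both elliptic or both hyperbolic.
\begin{enumerate}
\item[(i)] The Chern--Moser bundle $P(M)\to M$ is a principal $H$-bundle.
Every CR diffeomorphism $f:M\to M'$ has a natural lift to a bundle isomorphism
$\hat f:P(M)\to P(M')$, and lifting respects composition.
\item[(ii)] The tautological form of $P(M)$ extends to an explicit
$\g$-valued Cartan connection $\omega$. The lifts $\hat f$ are exactly the
bundle isomorphisms which pull $\omega'$ back to $\omega$. Moreover, any
diffeomorphism between open subsets of $P(M)$ and $P(M')$ which pulls $\omega'$
back to $\omega$ is locally a lift.
\item[(iii)] Let $M$ be connected and let $u\in P(M)$ lie over $x$. Then
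$S\mapsto-\omega_u(\hat S)$ is a monomorphism of the Lie algebra of
infinitesimal CR automorphisms vanishing at $x$ into $\h$. It is given
explicitly by \textup{(4.8)}.
\end{enumerate}
\end{theorem}

The proof in \cite{SS} treats the two types separately. In each case an
arbitrary connection is corrected in three stages, and equivariance has to be
checked by computation after every stage. The shortest general argument known
to us \cite[\S3.1]{CSl}, \cite{Cap} requires Kostant's Hodge decomposition, the
vanishing of $H^1(\g_-,\g)$ in positive degrees, and two inductions on
homogeneity, one for existence and one for uniqueness. It does not by itself
supply formulas.

The present construction goes as follows. There is a canonical splitting
$T^\C M=T_1\oplus T_2$, which matches $\g^\C=\slt\oplus\slt$. The two
$\slt$-components of $\omega$ can be found independently, by one and the same
rule, so the only unknown is a single $3\times3$ matrix of 1-forms. Along one
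summand, its entries are read off from the structure equations as on a
three-dimensional CR manifold. Along the other, they solve a linear equation
whose operator satisfies $(\Box-3)(\Box-4)=0$. The normalizing conditions are
visibly stable under conjugation by triangular matrices. Equivariance, reality
and CR invariance therefore all follow from uniqueness.

Several ingredients are borrowed. The splitting is the almost product or almost
complex structure of \cite{SSl} and \cite{CE}. The two types were already
handled together by $3\times3$ matrices in \cite{EIS}. The bundle is that of
\cite{SS}, modelled on \cite{CM}, and we describe it by local gauges as in
\cite[Ch.~5]{Sh}. Step~2 in \S4.2 adapts Cartan's normalization \cite{Ca} to a
subbundle which need not be integrable, and condition (a) in \S4.1 is the usual
way to extend a partial connection on a contact manifold (see \cite{EG}). The
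expression (4.1) is Kostant's codifferential in its lowest degree. Inverting an
operator like $\Box$ by a polynomial is a device from the theory of BGG
splitting operators (see \cite{CSo}). Direct constructions for other geometries
can be found in \cite{He,CG}. Our contribution is the decoupled normalization
of Definition~\ref{norm} and its solution in closed form.

Our normalizing conditions are neither those of \cite{SS} nor Tanaka's, and we
do not assert that the resulting connections coincide. The comparison made in
\cite{SS} between those two normalizations is not taken up here. The only fact
about these CR structures that we quote is the description of $G$ and $H$ in
\S2.2, and it serves only to identify the structure group.

In \S2 we obtain the splitting and recall the groups. The bundle is constructed
in \S3 and the connection in \S4. The Appendix checks that our description of
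the bundle agrees with the one in \cite{SS}.

Forms and vector fields are complex unless stated otherwise. Our conventions
are $d\psi(V,W)=V\psi(W)-W\psi(V)-\psi([V,W])$ and
$(\psi\wedge\chi)(V,W)=\psi(V)\chi(W)-\psi(W)\chi(V)$. We write $E_{ij}$ for
the matrix units, $\bb$ and $\n$ for the upper triangular and the strictly
upper triangular matrices in $\slt$, and $B$ for the upper triangular subgroup
of $\mathrm{PGL}_3(\C)$. For $a\in\{1,2\}$ we put $a'=3-a$, and
\[
\bar a=a\quad\text{in the hyperbolic case},\qquad
\bar a=a'\quad\text{in the elliptic case}.
\]

\section{Definitions and preliminary facts}

\subsection{The splitting of the complexified tangent bundle}

For $V,W\in\D^\C$ let $\Lev(V,W)=[V,W]\bmod\D^\C$. Over $\C$, the components of
the Levi form of $\Q$ span the same space as $z_1\bar z_{\bar1}$ and
$z_2\bar z_{\bar2}$. Thus $M$ is hyperbolic or elliptic exactly when each
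$\D^{10}_x$ has a basis $X_1,X_2$ such that, with $Y_a=\overline{X_{\bar a}}$,
\[
\Lev(X_a,Y_{a'})=0,\qquad
\Lev(X_1,Y_1)\text{ and }\Lev(X_2,Y_2)\text{ are linearly independent}.
\tag{2.1}
\]

\begin{lemma}\label{split}
The lines $\C X_1$, $\C X_2$ are unique up to their numbering, and locally they
form smooth bundles. The bundles $\D_a=\langle X_a,Y_a\rangle$ and
$T_a=\langle X_a,Y_a,[Y_a,X_a]\rangle$ satisfy
\[
T^\C M=T_1\oplus T_2,\qquad \overline{T_a}=T_{\bar a},\qquad
[\D_a,T_{a'}]\subset\D_a\oplus T_{a'}. \tag{2.2}
\]
\end{lemma}

\begin{proof}
For a covector $\theta$ annihilating $\D_x$, the pairing $\theta\circ\Lev$ on
$\D^{10}_x\times\D^{01}_x$ has matrix $\diag(c_1,c_2)$, and $c_1,c_2$ are
linear coordinates for $\theta$. The determinant of the pairing is therefore a
binary quadratic form with two simple roots, and these depend smoothly on $x$.
At the roots the pairing has rank one, with left kernels $\C X_1$ and $\C X_2$.
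This proves the first claim.

The two equalities in (2.2) follow from (2.1) and
$\overline{\D_a}=\D_{\bar a}$. By (2.1) and the involutivity of $\D^{10}$ and
$\D^{01}$ we have $[\D_1,\D_2]\subset\D^\C$. The Jacobi identity then gives
\[
[\D_a,[\D_{a'},\D_{a'}]]\subset[\D_{a'},\D^\C]\subset\D_a\oplus T_{a'}.
\qedhere
\]
\end{proof}

\subsection{The automorphism groups of the two quadrics}

Define an antilinear involution $\tau$ of the Lie algebra $\slt$, and the
corresponding involution of $\mathrm{PGL}_3(\C)$, by
\[
\tau m=-\Sigma\,{}^t\bar m\,\Sigma,\qquad
\tau g=\Sigma\,{}^t\bar g^{-1}\Sigma,\qquad
\Sigma=\begin{pmatrix}0&0&1\\0&-1&0\\1&0&0\end{pmatrix}.
\]
Thus $(\tau m)_{ij}=-(-1)^{i+j}\,\overline{m_{4-j,4-i}}$, and $\tau$ preserves
$\bb$, $\n$ and $B$. After a linear change of coordinates, $\Q$ has the
equations $w_a+\bar w_{\bar a}=z_a\bar z_{\bar a}$. We place it in
$\C P^2\times\C P^2$ by means of the points $[1:z_a:w_a]$. Its group of
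(birational) automorphisms and the stabilizer of the origin are known to be
\[
G=\{(g_1,g_2)\in\mathrm{PGL}_3(\C)^2: g_{\bar a}=\tau g_a\}
\rtimes\langle\sigma\rangle,\qquad
H=\{(h_1,h_2)\in B^2: h_{\bar a}=\tau h_a\}\rtimes\langle\sigma\rangle,
\]
where $\sigma$ exchanges the two factors (see \cite[\S1]{EIS},
\cite[\S1]{SSl}). Hence $\g=\{(m_1,m_2):m_{\bar a}=\tau m_a\}$. This is
$\mathfrak{su}_{2,1}\oplus\mathfrak{su}_{2,1}$ in the hyperbolic case and
$\slt$ in the elliptic case.

\section{The Chern--Moser bundle and its structure group}

\subsection{Adapted quadruples}

We work on an open set $U$ on which a numbering has been chosen. Fix $a$ and
write $T=T_a$ and $F=T_{a'}$.

\begin{definition}\label{quad}
An \emph{adapted quadruple} for $T$ is a quadruple
$s=(\theta,\alpha,\beta,\phi)$ of 1-forms vanishing on $F$, such that
$\alpha,\beta,\theta$ are dual to a frame $X,Y,Z$ of $T$ with $X\in\D^{10}$ and
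$Y\in\D^{01}$, and
\[
d\theta=\phi\wedge\theta+\alpha\wedge\beta\quad\text{on }T. \tag{3.1}
\]
\end{definition}

The kernel of $\theta$ is $\D_a\oplus F$, so (2.2) gives
\[
\theta([X,W])=\theta([Y,W])=0\quad\text{for every section $W$ of $F$}.
\tag{3.2}
\]
Equation (3.1) says that $\theta([Y,X])=1$, $\phi(X)=\theta([Z,X])$ and
$\phi(Y)=\theta([Z,Y])$. Hence any nowhere zero sections $X$ of $\C X_a$ and
$Y$ of $\C Y_a$ belong to exactly one adapted quadruple with
\[
Z=[Y,X],\qquad \phi(Z)=Y\phi(X)-X\phi(Y). \tag{3.3}
\]
We call such a quadruple \emph{special}.

A \emph{connection form over $s$} is an $\slt$-valued 1-form $A$ on $U$ with
\[
A_{31}=\theta,\qquad A_{21}=\alpha,\qquad A_{32}=\beta,\qquad
(A_{11}-A_{33})|_T=\phi|_T. \tag{3.4}
\]
In particular $A(F)\subset\bb$. Its curvature is $K=dA+A\wedge A$, and (3.1)
means that $K_{31}=0$ on $T$. For a smooth map $h:U\to B$ we put
$A^h=h^{-1}Ah+h^{-1}dh$, where $h^{-1}dh$ is taken trace-free. The curvature of
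$A^h$ is $h^{-1}Kh$.

\begin{lemma}\label{trans}
The form $A^h$ is a connection form over an adapted quadruple $s\cdot h$, which
depends only on $s$ and $h$. This action of $C^\infty(U,B)$ on adapted
quadruples is simply transitive.
\end{lemma}

\begin{proof}
Each element of $B$ is uniquely a product $\diag(k,1,l^{-1})\exp n$ with
$n\in\n$. Let $d_T$ denote the differential along $T$, extended by zero on $F$.
Reading off the entries (3.4) of $A^h$, we find
\begin{align*}
s\cdot\diag(k,1,l^{-1})&=\bigl(kl\,\theta,\ k\alpha,\ l\beta,\
\phi+(kl)^{-1}d_T(kl)\bigr),\tag{3.5}\\
s\cdot\exp n&=\bigl(\theta,\ \alpha-n_{23}\theta,\ \beta+n_{12}\theta,\
\phi-n_{12}\alpha-n_{23}\beta-2n_{13}\theta\bigr).\tag{3.6}
\end{align*}
Both quadruples are adapted. Now let $s'$ be any adapted quadruple. Then
$\theta'=c\theta$, and $\alpha'\equiv k\alpha$, $\beta'\equiv l\beta$ modulo
$\theta$. Evaluating (3.1) on $(X,Y)$ gives $c=kl$. So there are unique
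$k,l,n_{12},n_{23}$ which make the first three entries of $s\cdot h$ and $s'$
equal. By (3.1) the fourth entries then differ by a multiple of $\theta$, and
this determines $n_{13}$.
\end{proof}

Put $(\tau A)(V)=\tau(A(\bar V))$. This is a connection form over
\[
\tau s=(-\bar\theta,\ \bar\beta,\ \bar\alpha,\ \bar\phi),
\]
which is an adapted quadruple for $\overline T$ with frame
$\bar Y,\bar X,-\bar Z$. If $s$ is special, so is $\tau s$. Since
$\tau(A^h)=(\tau A)^{\tau h}$, we have $\tau(s\cdot h)=\tau s\cdot\tau h$.

\subsection{The bundle $P(M)$ is a principal $H$-bundle}

\begin{definition}\label{gauge}
A \emph{gauge} on $U$ is a numbering together with a pair $s=(s_1,s_2)$ of
adapted quadruples for $T_1$ and $T_2$ such that $s_{\bar a}=\tau s_a$. Two
gauges $s,s'$ \emph{agree at $x$} if their forms $\theta_a,\alpha_a,\beta_a$
have the same values at $x$ and, writing $\theta'_a=c_a\theta_a$, we have
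$\phi'_a=\phi_a+dc_a$ on $T_a$ at $x$. We denote the class of $s$ at $x$ by
$[s]_x$. The \emph{Chern--Moser bundle} $P(M)$ is the set of all these classes.
Its \emph{tautological form} at $[s]_x$ is the pull-back of
$(\theta_a,\alpha_a,\beta_a)_{a=1,2}$.
\end{definition}

\begin{proof}[Proof of Theorem \ref{main}\,\textup{(i)}]
Gauges exist locally: take the special quadruples of $(X_1,Y_1)$ and
$(X_2,Y_2)$. Smooth maps $h:U\to H$ act on gauges, with $\sigma$ exchanging
$s_1$ and $s_2$. By Lemma~\ref{trans} this action is simply transitive; the
relation $h_{\bar a}=\tau h_a$ follows from the uniqueness in that lemma. By
(3.5) and (3.6), $s\cdot h$ agrees with $s$ at $x$ if and only if $h(x)=1$.

Thus every gauge gives a bijection $U\times H\to P(M)|_U$,
$(x,h)\mapsto[s\cdot h]_x$, and two of these differ by left multiplication by a
smooth $H$-valued function. So $P(M)$ is a principal $H$-bundle, and its smooth
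local sections are precisely the gauges. By Lemma~\ref{split}, a CR
diffeomorphism $f$ carries gauges to gauges. Its lift is
$\hat f([s]_x)=[f_*s]_{f(x)}$.
\end{proof}

\section{A canonical Cartan connection on $P(M)$}

Recall that a \emph{Cartan connection} is a $\g$-valued 1-form $\omega$ on
$P(M)$ which is an isomorphism on each real tangent space, reproduces the
generators of the fundamental vector fields, and transforms by $\Ad(h^{-1})$
under the right action of $h\in H$. We shall construct its pull-back by each
gauge.

\subsection{The normalizing conditions}

We return to the notation of \S3.1 and put $V_{12}=X$, $V_{23}=Y$, $V_{13}=Z$.
Then $A(V_{ij})\equiv E_{ji}$ modulo $\bb$. For $W\in F$ let
\[
R(W)=\sum_{i<j}\,[E_{ij},K(V_{ij},W)]. \tag{4.1}
\]

\begin{definition}\label{norm}
A connection form $A$ is \emph{normalized} if
\begin{enumerate}
\item[(a)] $K(X,Y)=0$;
\item[(b)] $K(Z,X)$ and $K(Z,Y)$ are upper triangular, and
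$K_{33}(Z,X)=K_{11}(Z,Y)=0$;
\item[(c)] $R=0$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{inv}
If $A$ is normalized, then so are $A^h$ and $\tau A$.
\end{lemma}

\begin{proof}
Passing to $A^h$ rescales $X,Y,Z$ and adds a combination of $X$ and $Y$ to $Z$.
By (a), the three matrices in (a) and (b) are therefore only rescaled and
conjugated by $h$. This conjugation preserves $\bb$ and the diagonal entries of
its elements, so (a) and (b) persist.

For (c), note that $(E_{ij})$ and $(V_{ij})$ are dual bases of $\n$ and $T$ for
the pairing $\tr(nA(V))$. The sum (4.1) may be computed with any pair of dual
bases. Since $\tr(\n\bb)=0$, the bases $(h^{-1}E_{ij}h)$ and $(V_{ij})$ are
dual for $A^h$. So $R$ becomes $h^{-1}Rh$.

Finally, $\tau A$ has curvature $\tau K$ and frame $\bar Y,\bar X,-\bar Z$.
Hence (a) is preserved and the two halves of (b) are exchanged. As $\tau$ maps
$E_{12},E_{23},E_{13}$ to $E_{23},E_{12},-E_{13}$, the form $R$ becomes
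$\tau R$.
\end{proof}

\subsection{Construction of the normalized form}

\begin{proposition}\label{exist}
Over each adapted quadruple there is exactly one normalized connection form.
For a special quadruple it is given by \textup{(4.2)--(4.6)}.
\end{proposition}

\begin{proof}
By Lemmas~\ref{trans} and~\ref{inv} we may assume that the quadruple is
special. We shall use the linear map
\[
C(m)=\sum_{i<j}\,[E_{ij},[E_{ji},m]],\qquad m\in\bb .
\]
If $m$ is diagonal, so is $C(m)$, with entries
$\sum_j(m_{ii}-m_{jj})=3m_{ii}$. Moreover
\[
C(E_{12})=3E_{12},\qquad C(E_{23})=3E_{23},\qquad C(E_{13})=4E_{13}.
\]

\smallskip
\noindent\emph{Step 1: the diagonal of $A$ on $F$.}
Let $A$ be any connection form and let $W$ be a section of $F$. Since $A(W)$
and $A(V_{ij})-E_{ji}$ take values in $\bb$,
\[
K(V_{ij},W)\equiv[E_{ji},A(W)]-A([V_{ij},W])\mod\bb .
\]
We insert this in (4.1) and use $[\n,\bb]\subset\n$ and (3.2). The result is
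$R(W)\equiv3A(W)-3\gamma(W)$ modulo $\n$, where
\[
3\gamma(W)=\alpha([X,W])(E_{11}-E_{22})+\beta([Y,W])(E_{22}-E_{33})
+\theta([Z,W])(E_{11}-E_{33}). \tag{4.2}
\]
So $R$ takes values in $\n$ if and only if the diagonal part of $A|_F$ is
$\gamma$. We assume this from now on.

\smallskip
\noindent\emph{Step 2: the form $A$ on $T$.}
Put $\xi=A(X)$, $\eta=A(Y)$, $3\lambda=\phi(X)$ and $3\mu=\phi(Y)$. Since
$Z=[Y,X]$, condition (a) reads
\[
A(Z)=\zeta,\qquad\text{where }\zeta=Y\xi-X\eta+[\eta,\xi]. \tag{4.3}
\]
Matrix multiplication gives $\zeta_{31}=1$ and
\begin{align*}
\zeta_{21}&=\eta_{22}-\eta_{11},&
\zeta_{11}&=Y\xi_{11}-X\eta_{11}+\eta_{12},\\
\zeta_{32}&=\xi_{22}-\xi_{33},&
\zeta_{33}&=Y\xi_{33}-X\eta_{33}+\xi_{23}.
\end{align*}
In view of (3.3), equation (4.3) is compatible with (3.4) exactly when
$\eta_{11}=\eta_{22}$, $\xi_{22}=\xi_{33}$ and $\eta_{12}=\xi_{23}$. Hence the
solutions of (a) are given by (4.3) and
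\[
A(X)=\begin{pmatrix}2\lambda&p&v\\1&-\lambda&r\\0&0&-\lambda\end{pmatrix},
\qquad
A(Y)=\begin{pmatrix}\mu&r&w\\0&\mu&q\\0&1&-2\mu\end{pmatrix}, \tag{4.4}
\]
with arbitrary functions $p,q,r,v,w$. The diagonal of $A(Z)$ is
\[
(\,r+2Y\lambda-X\mu,\ \ -2r-Y\lambda-X\mu,\ \ r-Y\lambda+2X\mu\,).
\]

We turn to (b). We already know that $K_{31}=0$ on $T$. The other entries
involved are
\begin{align*}
K_{21}&=d\alpha+(A_{22}-A_{11})\wedge\alpha+A_{23}\wedge\theta,&
K_{11}&=dA_{11}+A_{12}\wedge\alpha+A_{13}\wedge\theta,\\
K_{32}&=d\beta+(A_{33}-A_{22})\wedge\beta+\theta\wedge A_{12},&
K_{33}&=dA_{33}+\beta\wedge A_{23}+\theta\wedge A_{13}.
\end{align*}
Thus (b) asks for the vanishing of the six functions
\begin{align*}
K_{32}(Z,X)&=p-\beta([Z,X]),&
K_{21}(Z,Y)&=-q-\alpha([Z,Y]),\\
K_{21}(Z,X)&=-4r-3Y\lambda-\alpha([Z,X]),&
K_{32}(Z,Y)&=4r+3X\mu-\beta([Z,Y]),\\
K_{33}(Z,X)&=v+dA_{33}(Z,X),&
K_{11}(Z,Y)&=-w+dA_{11}(Z,Y).
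\end{align*}
The two conditions in the middle row are equivalent. To see this, expand
$[Z,X]$ and $[Z,Y]$ in $X,Y,Z$ and $F$; their $Z$-components are $3\lambda$ and
$3\mu$. Applying $\theta$ to the Jacobi identity $[Y,[Z,X]]=[X,[Z,Y]]$ and
using (3.2), we get
\[
\alpha([Z,X])+3Y\lambda-9\lambda\mu=-\beta([Z,Y])+3X\mu-9\lambda\mu .
\]
This says that $K_{21}(Z,X)=-K_{32}(Z,Y)$. So (b) has the unique solution
\[
\begin{gathered}
p=\beta([Z,X]),\qquad q=-\alpha([Z,Y]),\qquad
r=\tfrac14\bigl(\beta([Z,Y])-3X\mu\bigr),\\
v=-dA_{33}(Z,X),\qquad w=dA_{11}(Z,Y).
\end{gathered}\tag{4.5}
\]
The second line is not circular: the diagonal of $A$ is known on $F$ from
Step~1, and on $T$ as soon as $r$ is.

\smallskip
\noindent\emph{Step 3: the remaining entries of $A$ on $F$.}
Let $A^0$ be given by Step~2 on $T$ and by $\gamma$ on $F$. Let $\mathcal N$ be
the space of $\n$-valued 1-forms vanishing on $T$. By Steps~1 and~2, the
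connection forms which satisfy (a) and (b) and have $\n$-valued $R$ are exactly
the forms $A=A^0+\Gamma$ with $\Gamma\in\mathcal N$. We regard $R$ as an
element of $\mathcal N$ and write $R^0$ for its value at $\Gamma=0$. Since
$\Gamma|_T=0$, we have $R=R^0+\Box\Gamma$, where the linear operator
$\Box:\mathcal N\to\mathcal N$ is
\[
(\Box\Gamma)(W)=C(\Gamma(W))+\sum_{i<j}
\bigl[E_{ij},\ d\Gamma(V_{ij},W)+[A^0(V_{ij})-E_{ji},\Gamma(W)]\bigr].
\]
The sum takes values in $[\n,\n]=\C E_{13}$. It vanishes if $\Gamma$ takes
values in $\C E_{13}$, because this line is an ideal of $\bb$ and is central in
$\n$. By the eigenvalues of $C$, the operator $\Box-3$ maps $\mathcal N$ into
the $\C E_{13}$-valued forms, and $\Box-4$ annihilates these. Hence
$(\Box-4)(\Box-3)=0$, and $\Box$ has the inverse $\frac1{12}(7-\Box)$.
Condition (c) therefore holds if and only if
\[
A=A^0+\tfrac1{12}(\Box-7)R^0. \tag{4.6}
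\]
This proves both existence and uniqueness.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{main}\,\textup{(ii)}]
For a gauge $s=(s_1,s_2)$ let $A_s=(A_1,A_2)$, where $A_a$ is the normalized
form over $s_a$. Lemma~\ref{inv} and uniqueness give $A_{\bar a}=\tau A_a$, so
$A_s$ maps real vectors into $\g$. They also give
\[
A_{s\cdot h}=\Ad(h^{-1})A_s+h^{-1}dh\qquad\text{for all }h:U\to H. \tag{4.7}
\]
For $h=\sigma$ this holds because the same rule defines $A_1$ and $A_2$.

In the trivialization $U\times H$ given by $s$, put
$\omega=\Ad(h^{-1})A_s+h^{-1}dh$, where $h$ now denotes the fibre coordinate.
By (4.7) these local forms agree on overlaps. The form $\omega$ is equivariant,
reproduces the generators of the fundamental fields, and satisfies
$s^*\omega=A_s$. Its entries below the diagonal make up the tautological form.
Since the six forms $\theta_a,\alpha_a,\beta_a$ are a coframe, $A_s$ induces an
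isomorphism $T_xM\to\g/\h$. So $\omega$ is a Cartan connection.

If $f$ is a CR diffeomorphism, uniqueness gives $A_{f_*s}=f_*A_s$, that is,
$\hat f^*\omega'=\omega$. Conversely, let $\Phi$ be a diffeomorphism between
open subsets of $P(M)$ and $P(M')$ with $\Phi^*\omega'=\omega$. It preserves
the vertical distribution $\omega^{-1}(\h)$, so on a neighbourhood $O$ of any
given point it covers a diffeomorphism $f$. For a local section $s$ with values
in $O$, the section $s'=\Phi\circ s\circ f^{-1}$ is a gauge with
$f^*A_{s'}=A_s$. The common kernel of the entries
$\theta_1,\theta_2,\beta_1,\beta_2$ is $\D^{10}$, so $f$ is a CR map. Then
(3.4) gives $s'=f_*s$. Such sections fill $O$, so $\Phi=\hat f$ on $O$. If
$\Phi$ is a bundle isomorphism, then $f$ is globally defined and $\Phi=\hat f$
everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\,\textup{(iii)}]
Let $S$ be a real vector field whose local flow $f_t$ consists of CR maps. The
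lifted flow has an $H$-invariant generator $\hat S$, which preserves $\omega$.
So $\hat S$ commutes with the fields $\omega^{-1}(m)$, $m\in\g$, and these span
every tangent space. The zero set of $\hat S$ is therefore open, closed and
$H$-invariant. As $M$ is connected, $\hat S_u=0$ implies $S=0$.

If $S_x=0$, then $\hat S_u$ is vertical, and $\rho(S)=-\omega_u(\hat S)$ lies
in $\h$. For two such fields, the equivariance of the function
$\omega(\hat S')$ gives
\[
\omega_u([\hat S,\hat S'])=\hat S_u\bigl(\omega(\hat S')\bigr)
=-[\omega_u(\hat S),\omega_u(\hat S')].
\]
Thus $\rho$ is a monomorphism.

To compute it, let $u=[s]_x$ and $f_t^*s=s\cdot h_t$. Then
$\hat f_t(u)=u\cdot h_{-t}(x)$, so $\rho(S)=\dot h_0(x)$. We differentiate
(3.5) and (3.6) at $t=0$ and evaluate on $X,Y,Z$. For each of the two
quadruples of $s$, the corresponding component $\nu\in\bb$ of $\rho(S)$ is
given by the values at $x$ of
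\[
\begin{gathered}
\nu_{11}-\nu_{22}=\alpha([X,S]),\qquad \nu_{22}-\nu_{33}=\beta([Y,S]),\\
\nu_{12}=\beta([Z,S]),\qquad \nu_{23}=-\alpha([Z,S]),\qquad
2\nu_{13}=Z\bigl(\theta([Z,S])\bigr)-\phi([Z,S]).
\end{gathered}\tag{4.8}
\]
This completes the proof.
\end{proof}

\begin{remark}
The word ``locally'' cannot be dropped from (ii), because $H$ is disconnected.
The bundle $P(\Q)$ has two components. A map which is the identity on one of
them, and the lift of a nontrivial translation of $\Q$ on the other, preserves
$\omega$ but is not a lift.
\end{remark}

\begin{remark}
Involutivity was used only in Lemma~\ref{split}, and only through
$[\D^{10},\D^{10}]\subset\D^\C$. The theorem and all the formulas therefore
hold for the partially integrable almost CR structures of \cite{CSchm} as well.
\end{remark}

\section*{Appendix. The bundle $P(M)$ as a bundle of adapted frames}

Nothing above depends on this Appendix, which only matches
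Definition~\ref{gauge} with the definition in \cite[\S\S3--4]{SS}. In our
notation the latter reads as follows. Let $\hat E$ be the bundle of pairs of
covectors $(\theta_1,\theta_2)$ such that $\theta_{\bar a}=-\bar\theta_a$ and,
for one of the two numberings, $\ker\theta_a=\D_a\oplus T_{a'}$. Let
$\varpi_1,\varpi_2$ be its tautological forms. The bundle $P_{CM}(M)$ consists
of the coframes $(\varpi_a,\alpha_a,\beta_a,\phi_a)_{a=1,2}$ at points of
$\hat E$ in which $\alpha_a$ is the pull-back of a covector of $M$ annihilating
$\D^{01}$, $\beta_{\bar a}=\bar\alpha_a$, $\phi_{\bar a}=\bar\phi_a$, and
\[
d\varpi_a\equiv\phi_a\wedge\varpi_a+\alpha_a\wedge\beta_a
\mod\ \alpha_{a'}\wedge\varpi_{a'},\ \beta_{a'}\wedge\varpi_{a'}. \tag{A.1}
\]
This is Table~4 of \cite{SS}. In the symbols used there,
$(\varpi_a,\alpha_a,\phi_a)=(-2i\varpi^a,E^a,-e^{6+a})$ in the hyperbolic case,
and $(\varpi_1,\alpha_1,\beta_1,\phi_1)=(-\Omega,E^2,\bar E^1,-e^7-ie^8)$ in
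the elliptic case.

\begin{propA}
There is a natural identification of $P(M)$ with $P_{CM}(M)$. It respects the
tautological forms and the lifts of CR diffeomorphisms.
\end{propA}

\begin{proof}
Let $\theta=(\theta_1,\theta_2)$ be a local section of $\hat E$. Inserting a
vertical vector in (A.1) merely prescribes the value of $\phi_a$ on it. So
pull-back by $\theta$ identifies the coframes at $\theta(x)$ with the solutions
at $x$ of the same conditions, with $\theta_a$ in place of $\varpi_a$.

Take such a solution. Restricting (A.1) to $\D^\C$ shows that
$\alpha_a,\beta_a$ vanish on $\D_{a'}$ and are independent on $\D_a$.
Evaluating (A.1) on $\D_a\times T_{a'}$ and using (3.2) shows that they vanish
on $T_{a'}$. On $T_a$, equation (A.1) becomes (3.1). Hence, after restricting
$\phi_a$ to $T_a$, we obtain data at $x$ which satisfy the conditions defining
a gauge.

Conversely, given such data at $x$, the 2-form
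$d\theta_a-\phi_a\wedge\theta_a-\alpha_a\wedge\beta_a$ vanishes on
$T_a\times T_a$, on $\D_a\times T_{a'}$ and on $\D_{a'}\times\D_{a'}$. There is
exactly one way to redefine $\phi_a$ on $T_{a'}$ so that it also vanishes on
$T_a\times T_{a'}$, and then (A.1) holds.

A gauge thus determines a point of $P_{CM}(M)$ over $x$. Replacing $\theta_a$
by $c_a\theta_a$ with $c_a(x)=1$ adds $dc_a$ to the pull-back of $\phi_a$. So
two gauges determine the same point if and only if they agree at $x$. Finally,
every point of $\hat E$ lies on a section $(c_1\theta_1,c_2\theta_2)$, with
$c_a$ constant and $\theta_a$ taken from a gauge $s$. The proof of
Lemma~\ref{trans}, read at the single point $x$, shows that all data at $x$ for
this section come from gauges $s\cdot h$ with $h\in H$ constant. The map is
therefore bijective. It involves no choices and leaves
$\theta_a,\alpha_a,\beta_a$ unchanged, so it respects lifts and tautological
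forms.
\end{proof}

\end{document}
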